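\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Ordered curvature and the Hopf Lemma for general curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Nirenberg proved that a smooth closed embedded hypersurface in $\R^{n+1}$ is symmetric about a horizontal hyperplane if its mean curvature, or a concave elliptic function $g$ of its principal curvatures, is ordered along vertical chords. They imposed two further conditions: finite order contact with vertical lines, and a local convexity. We show that either condition suffices, for every elliptic $g$, concave or not. In fact convexity is needed only at the points of infinite order contact. We also determine when their Condition S can replace both. It can if $g(k_1,\dots,k_{n-1},0)$ is locally a function of a linear combination of elementary symmetric functions, hence always for surfaces in $\R^3$. For analytic $g$, under a mild assumption on its domain, this criterion is also necessary. A variation of the Hopf Lemma is proved along the way.
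\end{abstract}

\section{Introduction}

\subsection{}
We study a one-directional form of the theorem of A.D. Alexandrov \cite{A} on hypersurfaces of constant mean curvature. In all that follows $M\subset\R^{n+1}$ is a closed connected embedded $C^\infty$ hypersurface, $G$ is the bounded open set it encloses, $\nu$ is the outer unit normal, and $k(X)$ is the vector of principal curvatures, positive on spheres. The $X_{n+1}$-direction is called vertical. Let $\Gamma\subset\R^n$ be an open convex symmetric set containing $k(M)$, and let $g\in C^3(\Gamma)$ be symmetric, with
$$
\frac{\partial g}{\partial k_i}>0,\qquad 1\le i\le n .
$$
No concavity is assumed. We write $K(X)=g(k(X))$.

\medskip\noindent{\bf Main Assumption.}\ If $X,Y\in M$ lie on a vertical line, $X$ above $Y$, and the segment joining them lies in $\overline G$, then $K(X)\le K(Y)$.

\medskip
We call $M$ symmetric if it is invariant under reflection in a horizontal hyperplane. Examples in \cite{LN1} show that this does not follow from the Main Assumption alone. The difficulty lies on the set $T=\{\nu_{n+1}=0\}$. Let $T_\infty\subset T$ be the set where the vertical line has contact of infinite order with $M$. Near $X\in T$, write $M$ as a graph over its tangent plane, in the direction of the inner normal. We say that $M$ is {\it vertically convex near $X$} if the second vertical derivative of this function is nonnegative near $X$. The following conditions were introduced in \cite{LN2}.

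\medskip\noindent{\bf Condition T.}\ $T_\infty$ is empty.

\smallskip\noindent{\bf Condition LC.}\ $M$ is vertically convex near each point of $T$.

\smallskip\noindent{\bf Condition S.}\ Each vertical tangent hyperplane of $M$ supports $M$.

\medskip
Li \cite{L1} obtained symmetry when the mean curvature has a monotone Lipschitz extension to $\R^{n+1}$. Li and Nirenberg \cite[Theorems 1 and 2]{LN2} obtained it for concave $g$ under T and LC together, and conjectured that S suffices for the mean curvature. Li, Yan and Yao \cite{LYY} proved this by a variational argument. They needed only the weaker {\bf Condition S$'$}: for some $r>0$, at each point of $T$ the externally tangent vertical circular cylinder of radius $r$ misses $G$. Li \cite[Conjectures 2 and 3]{L2} conjectured the same for the elementary symmetric functions $\sigma_j$, and for all concave $g$. Ghomi \cite{Gh} recently settled the case of $\sigma_j$ for convex $M$, using mixed volumes. The proofs in \cite{LYY} and \cite{Gh} rely on a variational structure which a general $g$ does not have.

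Our main result is

\begin{thm}\label{t1}
Let $M$ satisfy the Main Assumption and be vertically convex near each point of $T_\infty$. Then $M$ is symmetric.
\end{thm}

\begin{cor}
The Main Assumption together with either one of Conditions T and LC implies that $M$ is symmetric.
\end{cor}

This applies, in particular, to all real analytic $M$ and to all convex $M$.

Whether Condition S suffices depends on $g$, through its values on cylinders. Let $n\ge2$ and $\Gamma'=\{k'\in\R^{n-1}\,|\,(k',0)\in\Gamma\}$.

\medskip\noindent{\bf Condition V.}\ There is a polynomial $P(k')=\sum_{j=1}^{n-1}c_j\sigma_j(k')$ such that, at each point of $\Gamma'$, the gradient of $g(k',0)$ is a positive multiple of that of $P$.

\begin{thm}\label{t2}
Let $n\ge 2$, and let $g$ be smooth and satisfy Condition V. If $M$ satisfies the Main Assumption and Condition S or S$'$, then $M$ is symmetric.
\end{thm}

For $n=2$ Condition V always holds, with $P=k_1$. So we have

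\begin{cor}
For surfaces in $\R^3$ and every smooth $g$, the Main Assumption and Condition S or S$'$ imply symmetry.
\end{cor}

There is a converse.

\begin{thm}\label{t3}
Let $n\ge3$, let $g$ be smooth, and let $\Gamma$ contain all vectors with nonnegative entries of which at most one is zero. Suppose that no $P$ has the property in Condition V on the positive cone of $\R^{n-1}$, or that $g$ is real analytic and fails Condition V. Then some $M$ satisfies the Main Assumption and Condition S and is not symmetric.
\end{thm}

\begin{cor}
For such $\Gamma$ and real analytic $g$, the Main Assumption and Condition S imply symmetry if and only if Condition V holds.
\end{cor}

\begin{rem}\rm
Condition V forces $f_{ii}/f_i^2$ to be independent of $i$, where $f=g(\cdot,0)$. The concave function $\sigma_2/\sigma_1$ on $\{\sigma_1,\sigma_2>0\}$ has $f_{ii}=-2f_i/\sigma_1$, so it fails Condition V for $n\ge3$. Thus, for smooth data, Conjecture 3 of \cite{L2} holds for $n=2$ and for no larger $n$. The statements in \cite{LYY,L2,Gh} concern $C^2$ hypersurfaces. Our proofs use the smoothness of $M$, and we claim no symmetry result in lower regularity.
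\end{rem}

\subsection{}
As in \cite{LN2}, moving planes lead to a variation of the Hopf Lemma. Below, $(t,y)\in\R\times\R^{n-1}$ and $a:N=\sum a^{ij}N_{ij}$.

\begin{thm}\label{t4}
Let $D$ be a closed ball centered at $0$, or its half $\{t\ge0\}$. Let $u,v\in C^\infty(D)$, $u\ge v$, $u_t\ge0$, and suppose that $u(t,0)$ and $v(t,0)$ both equal $ct^k+O(t^{k+1})$, with $c\ne0$, $k\ge1$. For the half ball assume also that $u=v$ and $u_t=-v_t$ on $t=0$. Suppose that
\begin{equation}\label{hopf}
a(t,s,y):\big(\nabla^2u(t,y)-\nabla^2v(s,y)\big)\le C|\nabla u(t,y)-\nabla v(s,y)|
\end{equation}
whenever $s$ is the least number $\ge t$ with $v(s,y)=u(t,y)$, where $a$ is continuous and positive definite. Then $u\equiv v$ near $0$.
\end{thm}

This answers Open Problem 2 of \cite{LN2} under the additional hypothesis singled out there, that $\partial_t^kv(0,0)>0$ for some $k$.

The other main tool is an integral inequality for the height of the midpoints of vertical chords. Testing with this height is the idea of \cite{LYY}; here it is done without a functional.

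Theorems \ref{t1}--\ref{t4} are proved in Sections 2--5 respectively; Section 5 is independent of the others. Two auxiliary lemmas are in the Appendix. The letters $c,C$ denote positive constants which may change from line to line.

\section{Proof of Theorem \ref{t1}}

\subsection{}
We first locate the critical plane. Write points as $(x,t)$, $t=X_{n+1}$. A {\it chord} is a component of the intersection of $G$ with a vertical line. It is {\it regular} if its top $X$ and bottom $Y$ are not in $T$, and $m$ denotes the height of its midpoint. By Sard's theorem almost every vertical line misses $T$. Translate $M$ so that the supremum of $m$ over regular chords is $0$, and let $R(x,t)=(x,-t)$. By density,
\begin{equation}\label{refl}
(x,t)\in\overline G,\ t\ge0\quad\Longrightarrow\quad\{x\}\times[-t,t]\subset\overline G .
\end{equation}
A point with $\nu_{n+1}<0$ is a limit of bottoms of regular chords whose lengths are bounded below. Hence
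\begin{equation}\label{mono}
\nu_{n+1}\ge0\quad\mbox{on }M\cap\{t\ge0\}.
\end{equation}

A {\it contact point} is a limit $X$ of tops of regular chords with $m\to0$. The bottoms then tend to $RX$. Contact points form a nonempty compact set $Z$. A chord is {\it near} $X$ if its ends are near $X$ and $RX$. Call $X$ {\it good} if all regular chords near $X$ have $m=0$, and {\it bad} otherwise. The bad points form a compact set.

Let $X\in Z$ have height $t_0\ge0$. If $t_0>0$, then $RM$ touches $M$ from inside at $RX$, by (\ref{refl}). So $k(X)\ge k(RX)$ for the ordered curvatures. The Main Assumption and the convexity of $\Gamma$ force equality, so the two hypersurfaces agree to second order.

If $X\in T$, we use orthonormal coordinates $x=(z,y)$ centered at the projection of $X$, with $z$ along the inner normal. Near $X$ and $RX$ we have $G=\{z>u(t,y)\}$, and we set
$$
v(s,y)=u(-s,y).
$$
By (\ref{refl}) and (\ref{mono}), $u\ge v$ and $u_t\ge0$ for $t\ge0$. If $t_0=0$, then $X\in T$, and $\nabla_yu_t=0$ at $X$. So again $u$ and $v$ agree to second order there.

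Let $F[u]=F(\nabla u,\nabla^2u)$ be the value of $K$ on the graph of $u$. The function $F(p,N)$ is $C^2$ (see \cite{Ba}) and elliptic. By reflection, it is unchanged when $p_0$ and the $N_{0\alpha}$, $\alpha\ge1$, all change sign; the index $0$ refers to $t$. Near a contact point the jets of $u$ and $v$ are close. Averaging $F_N$ over the segment between them gives a positive definite $C^1$ matrix $a(t,s,y)$ with
\begin{equation}\label{lin}
F[u]-F[v]=a:(\nabla^2u-\nabla^2v)+O(|\nabla u-\nabla v|),
\end{equation}
where $u$ is evaluated at $(t,y)$ and $v$ at $(s,y)$.

The next lemma uses only the Main Assumption.

\begin{lem}\label{l1}
Let $X\in Z$ and $X,RX\notin T_\infty$. One of the following holds.

(i) $M$ and $RM$ coincide near $X$, and $X$ is good.

(ii) $X\in T$, the vertical line enters $G$ just below $RX$, and $v(t,0)$ and $(u-v)(t,0)$ vanish at $t_0$ to the same finite order $l\ge2$. The point $X$ is bad.
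\end{lem}

\pf If $X\notin T$, write $M$ and $RM$ as graphs over $x$. By (\ref{refl}) they are ordered and the Main Assumption applies, so the strong maximum principle gives (i).

Let $X\in T$. If $u(t,0)$ and $v(t,0)$ have the same leading term at $t_0$, we apply Theorem \ref{t4}. Indeed, for $s$ as in that theorem the segment from height $t$ to height $-s$ lies in $\overline G$ by (\ref{refl}), and (\ref{lin}) gives (\ref{hopf}). Thus $u\equiv v$ nearby. As $u$ is strictly increasing in $t\ge0$, $X$ is good.

Otherwise, since $u_t\ge0$ and $u\ge v$, there are two possibilities. Either $t_0=0$ and $u(t,0)\sim ct^l$ with $l$ odd, or $t_0>0$ and $v(t,0)\sim-c(t-t_0)^l$ with $l$ even and less than the order of $u(t,0)$. In both cases only finitely many chords near $X$ have $m=0$ for each $y$. The regular chords near $X$ form a nonempty open family, so $X$ is bad. \qed

\begin{lem}\label{l2}
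Let $X\in Z$, with $X$ or $RX$ in $T_\infty$. Then both points lie in one component $I$ of the intersection of $M$ with the vertical line. Near $I$, $M$ is a graph $z=u(t,y)$ with $u_{tt}\ge0$, and $u(t,0)>0$ outside $I$.
\end{lem}

\pf Let $I$ be the component containing the given point of $T_\infty$. Then $I\subset T_\infty$. By convexity the line leaves $\overline G$ at both ends of $I$, so $X,RX\in I$ by (\ref{refl}). It remains to show that $\nu$ is constant on $I$. The subset of $I$ where the derivative of $\nu$ along $I$ vanishes is closed, and contains $X$ by (\ref{mono}). In the coordinates at a point of this subset, $u_{tt}\ge0$ vanishes on $I$. So $\nabla_yu_{tt}=0$ on $I$, and $\nabla_yu_t$ stays zero. The subset is therefore also open. \qed

The main step is

\begin{prop}\label{p1}
There are no bad points.
\end{prop}

\noindent{\bf Proof of Theorem \ref{t1}.}\ By Proposition \ref{p1} and compactness there is $\epsilon>0$ such that each regular chord has $m=0$ or $m\le-\epsilon$. Let $G_0\neq\emptyset$ and $G_1$ be the unions of the chords of these two kinds. They are open, and their union is dense in $G$.

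If $G_1\ne\emptyset$, the connected set $G$ contains a point $O\in\overline G_0\cap\overline G_1$. It lies strictly between some $X\in Z$ and $RX$. Lemma \ref{l2} cannot apply to $X$, so Lemma \ref{l1}(i) does. Every vertical line near $O$ crosses $M$ at a point $X'$ near $X$, and $RX'\in M$. If the line misses $T$, these two points bound a chord, by (\ref{refl}), and it has $m=0$. Thus almost all points near $O$ lie in $G_0$, a contradiction. So $\overline G=\overline G_0$ is symmetric. \qed

\subsection{}
We now derive the integral inequality. A {\it model} is a smooth function $u$ on $[t_-,t_+]\times\{|y|\le r\}$ with $u>\delta>0$ at $t=t_\pm$. Put $Q=\{|z|<\delta,\ |y|<r\}$. A chord of the model over $x=(z,y)\in Q$ is a component $(-s,t)$ of $\{u(\cdot,y)<z\}$. For such a chord let
$$
m=\frac{t-s}2,\quad p=\nabla u(t,y)=(p_0,p'),\quad q=\nabla v(s,y)=(q_0,q'),\quad w=p-q .
$$
For almost every $x$ all chords have $p_0,q_0>0$. Then $t,s$ are locally smooth functions of $x$, with gradients $(1,-p')/p_0$ and $(1,-q')/q_0$.

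Given a symmetric $C^1$ matrix $A(t,s,y)$, define a vector field in the variables $(z,y)$ by
$$
J=\Big(\tfrac12A(p,p)-\tfrac12A(q,q),\ (Aw)'\Big).
$$
For $\xi=(0,\xi')$,
\begin{equation}\label{normal}
J\cdot(1,-\xi')=\tfrac12A(p-\xi,p-\xi)-\tfrac12A(q-\xi,q-\xi).
\end{equation}
In particular
\begin{equation}\label{Jts}
J\cdot\nabla t=(Aw)_0-\frac{A(w,w)}{2p_0},\qquad J\cdot\nabla s=(Aw)_0+\frac{A(w,w)}{2q_0}.
\end{equation}
Regarding $p$ as a function of $x$, we have $u_{0j}=p_0\partial_zp_j$ and $u_{\alpha j}=(\partial_\alpha+p_\alpha\partial_z)p_j$, and likewise for $q$. Hence $\dv J=A:(\nabla^2u-\nabla^2v)$ for constant $A$. For variable $A$, (\ref{Jts}) applied to $A_t$ and $A_s$ gives
\begin{equation}\label{div}
\dv J=A:(\nabla^2u-\nabla^2v)+\Dv A\cdot w-\frac{A_t(w,w)}{2p_0}+\frac{A_s(w,w)}{2q_0},
\end{equation}
where $(\Dv A)^j=(\partial_t+\partial_s)A^{0j}+\sum_\alpha\partial_{y_\alpha}A^{\alpha j}$.

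Chords may merge as $z$ increases. The next lemma shows that this has a favorable sign.

\begin{lem}\label{l3}
If $A_t\ge0$, $A_s\le0$ and $0\le\chi\in C_c^\infty(Q)$, then $\int_Q\sum\dv(\chi J)\,dx\ge0$. The sum is over the chords above $x$, and the divergence is taken pointwise.
\end{lem}

\pf The integrand is integrable, since $\int\sum(1/p_0+1/q_0)\,dz\le t_+-t_-$. Suppose first that $u$ is a polynomial. The set of $(z,y)\in Q$ for which $z$ is a critical value of $u(\cdot,y)$ is semialgebraic, and finite for each $y$. Outside a closed semialgebraic subset of dimension at most $n-2$, it is locally a smooth graph $z=z_*(y)$, and the corresponding critical points depend smoothly on $y$. At each of them $\nabla u=\xi:=(0,\nabla z_*)$. The field $\sum J$ is bounded and has one-sided limits on these graphs, and the exceptional subset does not affect the divergence theorem. So it suffices to show that $\sum J\cdot(1,-\nabla z_*)$ has a nonpositive jump as $z$ increases through $z_*$.

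The chords above $z_*$ tend to the components $[-s,t]$ of $\{u\le z_*\}$, and those below to the components of $\{u<z_*\}$. By (\ref{normal}), an end which is a critical point contributes nothing. If $[-s,t]$ is not a point, let $(-s_1,t)$ and $(-s,t_1)$ be the highest and lowest components of $\{u<z_*\}$ in it. It contributes to the jump
$$
\tfrac12[A(t,s)-A(t,s_1)](p-\xi,p-\xi)-\tfrac12[A(t,s)-A(t_1,s)](q-\xi,q-\xi),
$$
which is nonpositive because $s_1\le s$ and $t_1\le t$.

In general, approximate $u$ in $C^2$ by polynomials $u_j$. The chords converge for almost every $x$. Their number converges in $L^1(Q)$, since its integral is $\frac12\int_{\{|u_j|<\delta\}}|\partial_tu_j|$. By (\ref{div}), $\dv(\chi J)$ is a bounded term minus a nonnegative one. Dominated convergence and Fatou's lemma finish the proof. \qed

Let $Z_1$ be the set of bad points covered by Lemma \ref{l2}, and $Z_2$ the set covered by Lemma \ref{l1}(ii). The set $Z_1$ is compact. So is $Z_2$, because by convexity it cannot accumulate on $Z_1$. To each $X\in Z_i$ we attach a model with the following property.

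\begin{itemize}
\item[$(*)$] Chords of $M$ near $X$ are chords of the model. For $\lambda<0$ near $0$, almost every chord of the model with $m>\lambda$ is a regular chord of $M$, $u$ describes $M$ near its ends, and the tops of these chords approach $Z_i$ as $\lambda\to0$.
\end{itemize}

For $X\in Z_1$ take $u$ from Lemma \ref{l2}, with $\delta$ small and then $r$ so small that $|\min_tu(t,y)|<\delta/2$. Its chords are regular chords of $M$ and form a connected family. In this family $\{m=0\}$ is closed, and open by Lemma \ref{l1}. It is empty because $X$ is bad. So all contact points arising from the model are bad, and they lie in $Z_1$ by convexity.

For $X\in Z_2$ choose a short closed interval $I$ centered at $t_0$, with $0\notin I$ if $t_0>0$. We require that on $I$, for small $y$ and $\mu$, none of $\partial_t^ku$, $\partial_t^lv$, $\partial_t^l\Phi_\mu$ vanishes, where $k$ is the order of $u(t,0)$ and
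$$
\Phi_\mu(t,y)=u(t,y)-u(2\mu-t,y).
$$
For $\delta$ small and then $r$ small, $u>\delta$ on the upper quarter of $I$, while $u<-\delta$ at all end points of $I$ and $-I$ except the highest. Extend $u$ smoothly, keeping $u<-\delta$ between $-I$ and $I$, and reaching values above $\delta$ somewhere below $-I$. If $\lambda$ is near $0$, a chord with $m>\lambda$ has $t,s\in I$. For almost every $x$ it is a chord of $M$; when $t_0>0$ this follows from (\ref{refl}). Moreover
\begin{equation}\label{small}
|\Phi_0(t,y)|=|v(s,y)-v(t,y)|\le C|\lambda| .
\end{equation}
So, for $r$ and $|\lambda|$ small, $t$ and $s$ are close to $t_0$ and $|z|<\delta/2$. Contact points arising from this model lie in $Z_2$, by Lemma \ref{l1} and the choice of $I$.

For a regular chord of $M$ put
$$
\omega=\nu(X)-R\nu(Y),\qquad\frac1\kappa=\frac1{|\nu_{n+1}(X)|}+\frac1{|\nu_{n+1}(Y)|},\qquad e=\frac{|\omega|^2}\kappa .
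$$
In a model, $|\omega|$ is comparable to $|w|$, and $1/\kappa$ to $1/p_0+1/q_0$. Families of chords are integrated with respect to $dx$; note that $\int dx/\kappa$ is at most the area of $M$.

Suppose $Z_i\ne\emptyset$. Cover it by finitely many models with cutoffs $\chi$, so that each regular chord near $Z_i$ belongs to a model in which $\chi=1$ on it. In each model extend $a$ from (\ref{lin}) to a positive definite $C^1$ matrix, and take
$$
A=\eta(m)a,\qquad\eta(m)=(m-\lambda)_+^2e^{\Lambda m}.
$$
Since $\eta'\ge\Lambda\eta$, for $\Lambda$ large both $A_t$ and $-A_s$ are at least $c\eta'$ times the identity. Also $|\Dv A|\le C\eta$ and $|J|\le C\eta|w|$. Lemma \ref{l3}, (\ref{lin}) and (\ref{div}) give, after summing over the models,
$$
\int\big[\eta'e+\eta\,(K(Y)-K(X))\big]\le C\int\eta|\omega| ,
$$
the integrals being over the regular chords near $Z_i$. By the Cauchy--Schwarz inequality,
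\begin{equation}\label{energy}
\int\big[(m-\lambda)_+e+(m-\lambda)_+^2(K(Y)-K(X))\big]\le C\int(m-\lambda)_+^3\kappa ,
\end{equation}
with $C$ independent of $\lambda$. The right side is positive. We therefore reach a contradiction if, in each model,
\begin{equation}\label{poinc}
\int(m-\lambda)_+^3\kappa\le o(1)\int(m-\lambda)_+e\qquad\mbox{as }\lambda\to0^- .
\end{equation}

\subsection{}
We show that $Z_1$ is empty. Suppose first that $Z_1\subset\{t=0\}$. Then chords with $m>\lambda$ have length at most $L_\lambda$, where $L_\lambda\to0$. Fix $y$ and parametrize the chords by their length $\ell=t+s$. By convexity $\kappa_0=p_0q_0/(p_0+q_0)$ is nondecreasing. Also $dz=\kappa_0\,d\ell$ and $\kappa_0|dm/d\ell|\le|w|$. For $f=(m-\lambda)_+^{3/2}$ we have $\kappa_0f\le\int_\ell^{L_\lambda}\kappa_0|f'|$, whence
$$
\int\kappa_0^2f^2\,d\ell\le L_\lambda^2\int\kappa_0^2f'^2\,d\ell .
$$
Integration in $y$ gives (\ref{poinc}).

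Now suppose that some point of $Z_1$ has positive height. We stretch $M$ to make the curvature inequality strict; this adapts the barrier argument of \cite{LN2}. Let $h=0$ for $t\le0$ and $h'=e^{bt-1/t}$ for $t>0$, so that $h''\ge bh'$. Let $\tilde M$ be the image of $M$ under $(x,t)\mapsto(x,t+\epsilon h(t))$. Bottoms of regular chords do not move. At corresponding tops, with $\theta=1/(1+\epsilon h')$,
$$
\tilde u_t=\theta u_t,\qquad\nabla_y\tilde u_t=\theta\nabla_yu_t,\qquad\tilde u_{tt}=\theta^2u_{tt}-\theta^3\epsilon h''u_t ,
$$
and the pure $y$-derivatives are unchanged. For $t\ge0$ we have $u_t\ge0$, hence $|\nabla_yu_t|^2\le Cu_t$. Using $u_{tt}\ge0$, and the evenness of $F$ in $(p_0,N_{0\alpha})$, we get
$$
F[\tilde u]-F[u]\le-c\epsilon h''u_t+C(1-\theta)(u_t^2+|\nabla_yu_t|^2)\le-\epsilon h'u_t ,
$$
if $b$ is large and then $\epsilon$ is small.

The new midpoint height is $\tilde m=m+\epsilon h(t)/2$, and its supremum $\tilde\lambda$ over the chords near $Z_1$ is positive. Chords with $\tilde m>\tilde\lambda/2$ have $m>-C\epsilon$. So, for a fixed small $\epsilon$, the derivation of (\ref{energy}) applies to $\tilde M$ and $\tilde\lambda/2<\lambda<\tilde\lambda$. These chords also have $t\ge c$, so on them $K(Y)-K(\tilde X)\ge c\kappa$. Thus
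$$
\int(\tilde m-\lambda)_+^2\kappa\le C(\tilde\lambda-\lambda)\int(\tilde m-\lambda)_+^2\kappa ,
$$
which is impossible for $\lambda$ near $\tilde\lambda$.

\subsection{}
To show that $Z_2$ is empty we prove (\ref{poinc}) in its models. Fix $y$, omit it from the notation, and set
$$
{\cal M}(\lambda)=\int\sum_{m>\lambda}(p_0+q_0)\,dz,\qquad
{\cal E}(\lambda)=\int\sum_{m>\lambda}(p_0-q_0)^2\Big(\frac1{p_0}+\frac1{q_0}\Big)dz .
$$
Thus ${\cal M}(\lambda)$ is the integral of $u_t^2$ over the end points of the chords with $m>\lambda$.

\begin{lem}\label{l4}
For $|\lambda|$ and $\beta>0$ small, uniformly in $y$,
$$
{\cal M}(\lambda)\le\tfrac1{16}{\cal M}(\lambda-\beta)+C\big(1+|\lambda|^{2/l}\beta^{-2}\big){\cal E}(\lambda).
$$
\end{lem}

\pf Write ${\cal M},{\cal E}$ for the values at $\lambda$, and assume ${\cal M}>0$. By Rolle's theorem $u_t$, $v_t$ and $\Phi_\lambda$ take each value a bounded number of times on $I$. So, apart from finitely many, the chords with $m>\lambda$ form a bounded number of arcs along which $t$ and $s$ increase with $z$.

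The tops or the bottoms of one arc carry a fixed fraction of ${\cal M}$. By Lemma \ref{a1}, applied to $u_t$ or $v_t$, this remains true of a subarc on which the corresponding slope lies in some interval $[\bar p/2,\bar p]$. Unless ${\cal M}\le C{\cal E}$, the other slope lies in $[\bar p/4,2\bar p]$ for at least half of these end points, and they form a bounded number of intervals. We may thus assume that there is an arc $t_1\le t\le t_1+\rho$ on which
$$
\bar p/4\le p_0,q_0\le2\bar p,\qquad\bar p^2\rho\ge c{\cal M}.
$$
By (\ref{small}) and Lemma \ref{a1}, $\rho\le C|\lambda|^{1/l}$.

Let $\mu$ be the value of $m$ at $t_1$. Since $|dm/dt|\le2|p_0-q_0|/\bar p$, we have $|m-\mu|\le2\sqrt{\rho{\cal E}}/\bar p$ on the arc. For $t_1\le t\le t_1+\rho/8$, both $2m-t$ and $2\mu-t$ are bottoms of chords of the arc, so
$$
|\Phi_\mu(t)|=|u(2m-t)-u(2\mu-t)|\le8\sqrt{\rho{\cal E}} .
$$
Let $L$ be a large constant. By Lemma \ref{a1}, $|\Phi_\mu|\le C_L\sqrt{\rho{\cal E}}$ on $[t_1,t_1+L\rho]$. By the same lemma this interval contains an interval $I'$ of length $cL\rho\ge2\rho$ on which $|u_t|\ge\bar p/8$, with $c$ independent of $L$. For small $|\lambda|$ we have $|u|<\delta$ on $I'$.

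If $u_t<0$ on $I'$, each $t\in I'$ is the bottom of a chord with $m>t\ge t_1>\mu>\lambda$.

If $u_t>0$ on $I'$, let $d=\min(\beta,\rho)$. For $t$ in the lower half of $I'$,
$$
u(2\mu-t-d)\ge u(t)+\bar pd/8-C_L\sqrt{\rho{\cal E}} .
$$
If the right side is less than $u(t)$, then ${\cal M}\le C\bar p^2\rho\le C_L'(\rho/d)^2{\cal E}$, and we are done. Otherwise the chord with top $t$ has bottom at least $2\mu-t-d$, so it has $m>\lambda-\beta$.

In both remaining cases ${\cal M}(\lambda-\beta)\ge cL\bar p^2\rho\ge16{\cal M}$, once $L$ is large. \qed

Apply Lemma \ref{l4} with $\lambda+\beta$ and $\beta/2$ in place of $\lambda$ and $\beta$. Multiply by $\beta^2$ and integrate over $0<\beta<|\lambda|$. The first term on the right is at most half of the left side, so
$$
\int_0^{|\lambda|}\beta^2{\cal M}(\lambda+\beta)\,d\beta\le C|\lambda|^{2/l}\int_0^{|\lambda|}{\cal E}(\lambda+\beta)\,d\beta .
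$$
Since $\kappa\le C(p_0+q_0)$, Fubini's theorem and integration in $y$ give (\ref{poinc}). This proves Proposition \ref{p1}. \qed

\section{Proof of Theorem \ref{t2}}

\subsection{}
Condition S implies S$'$. Under S$'$, by \cite[Proposition 2]{LYY}, the projection $\Omega$ of $G$ is a connected $C^{1,1}$ domain, $T$ is the part of $M$ over $\partial\Omega$, and there is exactly one chord over each point of $\Omega$.

Projecting an interior ball shows that, on $T$, $\nu$ is the normal of $\partial\Omega$. Hence $\omega\to0$ at $\partial\Omega$. The part of $G$ over a connected open subset of $\Omega$ is connected, so the part of $M$ over $x_0\in\partial\Omega$ is a segment or a point. Thus $M$ is described, over a neighborhood of $x_0$, by a single model $u$. Since vertical tangent lines miss $G$,
\begin{equation}\label{unimodal}
\mbox{every critical point of $u(\cdot,y)$ is an absolute minimum.}
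\end{equation}

Normalize $\sup m=0$, and suppose that $m$ is not constant. By Lemma \ref{l1}, $m<0$ in $\Omega$. So $Z\subset T$ and all contact points are bad. At each of them $\nabla u_t=0$. This follows from (\ref{mono}), except for $u_{tt}$ when $t_0=0$, where $u_{tt}\ne0$ would give case (i) of Lemma \ref{l1}. So the common 2-jet of $u$ and $v$ there is {\it cylindrical}, that is, the jet of a function of $y$ alone.

By Condition V, near each point of $\Gamma'$ we have $P=H(g(\cdot,0))$ for a unique germ $H$, with $H'>0$. The germs at nearby points agree. So $\tilde F=H\circ F$ is a well defined smooth elliptic operator near any compact set of cylindrical jets. Consider
$$
{\cal D}^j[f]=\sum_i\partial_i\big(\tilde F_{N_{ij}}[f]\big)-\tilde F_{p_j}[f],
$$
a smooth function of the 3-jet of $f$. It vanishes if $f=f(y)$. For $j=0$ this follows from evenness. For $j\ge1$ it says that the linearization of $P$, as an operator on graphs in $\R^n$, is formally self-adjoint. This holds because $j\sigma_j$ is the first variation of $\int\sigma_{j-1}$ with respect to normal displacement \cite{Re}.

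Let $a$ and $b$ be the averages of $\tilde F_N$ and $\tilde F_p$ over the segment joining the jets of $u$ at $(t,y)$ and $v$ at $(s,y)$. Then
$$
\tilde F[u]-\tilde F[v]=a:(\nabla^2u-\nabla^2v)+b\cdot w,
$$
and $\Dv a-b$ is the average of $\cal D$. Put
\begin{equation}\label{B}
\phi=u_t,\qquad B=|\phi|^{1/24}+|\nabla\phi|+|\nabla^2\phi| .
\end{equation}
Up to bounded factors, $B$ is a function on $M$ independent of the model. We have shown that $|\Dv a-b|\le C(B(X)+B(Y))$. By (\ref{Jts}) and (\ref{div}), the field $J$ with $A=a$ satisfies, where $m$ is near $0$,
\begin{equation}\label{J2}
\begin{split}
-J\cdot\nabla m&\ge ce,\\
\dv J&\le-c|K(X)-K(Y)|+C(B(X)+B(Y))|\omega|+Ce .
\end{split}
\end{equation}

The fields from two models differ by $O(|\omega|^2)$. Indeed, up to such an error $J=(a(p,w),(aw)')$ is the horizontal projection of the tangent vector at $X$ with coordinates $aw$. Let ${\bf g}$ be the metric of the graph and $W=\sqrt{1+|p|^2}$. The shape operator is ${\bf g}^{-1}\nabla^2u/W$, and $\omega$ has coordinates ${\bf g}^{-1}w/W$ to first order. So that tangent vector is ${\cal A}\omega+O(|\omega|^2)$. Here $\cal A$ is the derivative of $H\circ g$ with respect to the shape operator, averaged between the shape operators of $M$ at $X$ and $RM$ at $RY$, with the tangent planes identified by the smallest rotation. This does not involve the model.

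Patching by a partition of unity in $x$ therefore gives one field $J$ on $\{m>\lambda_1\}$, for some $\lambda_1<0$, which satisfies (\ref{J2}) and tends to $0$ at $\partial\Omega$. Define
$$
i(\lambda)=\int_{\{m=\lambda\}}\frac e{|\nabla m|},\qquad
\Psi(\lambda)=\int_{\{m>\lambda\}}\big[e+(B(X)+B(Y))|\omega|\big]dx .
$$
The divergence theorem gives, for almost every $\lambda\in(\lambda_1,0)$,
\begin{equation}\label{flux}
i(\lambda)+\int_{\{m>\lambda\}}|K(X)-K(Y)|\,dx\le C\Psi(\lambda).
\end{equation}
We shall deduce that $\Psi=0$.

\subsection{}
Fix a small $\gamma>0$. Call a point $(t,y)$ {\it exceptional} if there, with $\epsilon=\gamma B^4$,
$$
0<\phi<\epsilon^6,\qquad|\nabla\phi|\le\epsilon^2,\qquad\nabla^2\phi\le\epsilon\,{\rm Id}.
$$

\begin{lem}\label{l5}
If the top $X$ of a chord is exceptional and $|w|\le p_0$, then $B(X)|w|\le C\gamma|K(X)-K(Y)|$, with $C$ independent of $\gamma$.
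\end{lem}

\pf Let $\beta=B(X)$, and let $\ell$ be the length of the chord. At $X$ we have $|\nabla^2\phi|\ge\beta/2$, while $\nabla^2\phi\le\epsilon$. Hence
$$
\partial_tF[u]=F_N:\nabla^2\phi+F_p\cdot\nabla\phi\le-c\beta
$$
within a distance $\ell_0=c\beta$ of $X$. Suppose $\ell\le\ell_0$. Then $K(Y)-K(X)\ge c\beta\ell$. As $\phi$ vanishes between the two ends, $p_0\le\min(\epsilon^6,\epsilon^2\ell+C\ell^2)\le C\epsilon\ell$, and the claim follows.

Let $\ell>\ell_0$, and let $X_1$ be the point $(t-\ell_0,y)$ of the graph, so that $K(X_1)-K(X)\ge c\beta^2$. By (\ref{unimodal}), $\phi(t+\epsilon,y)>0$, so $\phi_{tt}(t,y)\ge-C\epsilon$. Therefore $\nabla_y^2\phi(t,y)$ has an eigenvalue below $-c\beta$, with unit eigenvector $\xi_0$, and
$$
\phi(t,y+\xi)\le C\epsilon^3-c\beta(\xi_0\cdot\xi)^2\qquad\mbox{for }|\xi|\le\epsilon .
$$
This is negative outside a slab of width $C(\epsilon^3/\beta)^{1/2}$. By (\ref{unimodal}), $\phi(t',y+\xi)<0$ for such $\xi$ and all $t'\le t$. Interpolating across the slab,
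$$
\phi(t',y+\xi)\le C\epsilon^3/\beta\qquad\mbox{for }t'\le t,\ |\xi|\le\epsilon/2 .
$$
Hence $|u(\cdot,y)-z|\le C\epsilon^3/\beta$ on $[t-\ell,t]$. Taylor's formula at scale $\epsilon$ gives there $|\phi|\le C\epsilon^2/\beta$ and $|\phi_t|\le C\epsilon/\beta$, and then $|\nabla_y\phi|\le C\epsilon/\beta$.

The function $u(t-\ell_0,y+\xi)-u(t-\ell,y+\xi)$ is at most $C\epsilon^3/\beta$ for $|\xi|\le\epsilon/2$, and at least $-C\epsilon^3/\beta$ at $\xi=0$. So at $\xi=0$ its gradient is $O(\epsilon/\beta)$ and its Hessian is at most $C\epsilon/\beta$. Altogether $k_i(X_1)\le k_i(Y)+C\epsilon/\beta$ for the ordered curvatures, and $K(X_1)\le K(Y)+C\gamma\beta^3$. For small $\gamma$ we get $K(Y)-K(X)\ge c\beta^2$, while $|w|\le\epsilon^6$. \qed

The next lemma concerns an arbitrary smooth function $\phi$. Its proof uses local polynomial approximation in the manner of Yomdin \cite{Yo}.

\begin{lem}\label{l6}
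Let $\phi$ be smooth near a compact set in $\R^n$, $n\ge2$, let $B$ be as in (\ref{B}), and let $f$ be smooth on $\{\phi>0\}$. Put $\Pi(\lambda)=\int_{\{f=\lambda\}}B\phi^2$. Let $L$ consist of the nonexceptional points of the compact set at which $\phi>0$ and $\nabla f\ne0$. Then, for small $\gamma$,
$$
\int_L\frac{B^2\phi^2}{\Pi(f)}<\infty .
$$
\end{lem}

\pf Constants may now depend on $\gamma$. Let $\mu$ be the measure with density $\phi^2$. For dyadic $\beta,h$ let
$$
U=L\cap\{\beta\le B<2\beta,\ h\le\phi<2h\},\qquad\epsilon=\gamma\beta^4,\qquad\eta=\epsilon^6 .
$$
If $U\ne\emptyset$, then $h\le C\eta$. Put $\varrho_0=\min(h,1/2)^{(n-1)(n+7)}$ and ${\cal F}=\{\phi\ge\eta/2\}$, within a fixed neighborhood of the compact set. A {\it layer} is a set $E=\{\lambda'<f<\lambda''\}$ with $\lambda',\lambda''$ regular values, and $\Pi(E)$ denotes $\Pi(\lambda')+\Pi(\lambda'')$.

{\it Step 1.} Fix $N$ so large that $\eta^{-n/N}\le C\beta^{-1/8}$. Cover the neighborhood by cubes of side $c\eta^{1/N}$, on each of which $\phi$ is within $\eta/10$ of a polynomial $\phi_*$ of degree less than $N$. In each cube apply Lemma \ref{a2} to the sets $\{h'/2<\phi_*<4h'\}$, $h'=2^j\eta$, $j\ge-1$. We obtain at most
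$$
\Lambda=C\beta^{-1/8}|\log\varrho_0|^{n+1}
$$
sets $D$, covering $\cal F$ up to volume $\Lambda\varrho_0$; we take $\Lambda$ to be an integer. On each of them $\phi$ is comparable to a constant and $B\ge c\beta$. If a layer $E$ contains at most half the volume of each $D$, then
\begin{equation}\label{fat}
\mu(E\cap{\cal F})\le C\Lambda\big(\Pi(E)/\beta+\varrho_0\big).
\end{equation}

{\it Step 2.} We claim that for every layer
\begin{equation}\label{hardy}
\mu(E\cap U)\le C(h/\eta)^{1/2}\big(\Pi(E)/\beta+\mu(E\cap{\cal F})\big).
\end{equation}
This is clear if $h\ge\eta/2$. Otherwise cover $U$ by balls of radius $r=c\epsilon^2$, centered in $U$, whose fourfold enlargements have bounded overlap. The centers are not exceptional. So on each enlarged ball $B\ge c\beta$, and in some direction $\xi$ either $\partial_\xi\phi\ge\epsilon^2/2$ or $\partial_\xi^2\phi\ge\epsilon/2$.

On a line parallel to $\xi$, the points of $U$ in the smaller ball have measure at most $Cr(h/\eta)^{1/2}$. From each of them starts a segment of length $2r$ along which $\phi$ increases, and whose second half lies in $\cal F$. If the point is in $E$, this segment either meets $\partial E$ or lies in $E$. Hence, on such a line and within the enlarged ball,
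$$
h^2\le\sum_{\partial E}\phi^2+\frac1r\int_{E\cap{\cal F}}\phi^2 .
$$
Integrating over the lines and summing over the balls gives (\ref{hardy}).

{\it Step 3.} Let ${\cal N}(\varrho)=\mu(U\cap\{\Pi(f)\le\varrho\})$. Since $\nabla f\ne0$ on $U$, there are $\Lambda+1$ disjoint layers with $\Pi(E)\le2\varrho$ and $\mu(E\cap U)\ge{\cal N}(\varrho)/(2\Lambda+4)$, provided ${\cal N}(\varrho)>0$. One of them contains at most half of each $D$. By (\ref{fat}) and (\ref{hardy}),
$$
{\cal N}(\varrho)\le C\Lambda^2(h/\eta)^{1/2}\varrho/\beta\qquad\mbox{for }\varrho\ge\varrho_0 .
$$
For $\varrho<\varrho_0$, cover $U$ by $Ch^{-n}$ balls of radius $ch$, on which $B\phi^2\ge ch^3$. If $\lambda$ is a regular value with $\Pi(\lambda)\le\varrho$, then in each ball one of $\{f<\lambda\}$, $\{f>\lambda\}$ has volume at most $C(\varrho/h^3)^{n/(n-1)}$, by the relative isoperimetric inequality. So ${\cal N}(\varrho)\le Ch^{-n-6}\varrho^{n/(n-1)}$. For $\varrho\ge1$ we use ${\cal N}\le Ch^2$. Therefore
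$$
\int_U\frac{B^2\phi^2}{\Pi(f)}\le4\beta^2\int_0^\infty\frac{{\cal N}(\varrho)}{\varrho^2}\,d\varrho\le C\beta^{3/4}(h/\eta)^{1/2}|\log\varrho_0|^{2n+3}+C\beta^2h .
$$
This is summable over dyadic $h\le C\eta$ and $\beta\le C$. \qed

\subsection{}
We estimate $\Psi$ level by level, as in Talenti's method \cite{Ta}. Since $e=0$ where $\nabla m=0$, the coarea formula gives $\int_{\{m>\lambda\}}e=\int_\lambda^0i$.

Work in one model, and consider the chords with $B(X)\ge B(Y)$. The others are treated in the same way with $v$ in place of $u$; the proof of Lemma \ref{l5} did not use the Main Assumption. Where $|w|>p_0/2$ we have $B|\omega|\le Ce$. Among the other chords, those with exceptional top contribute at most $C\gamma\Psi$, by Lemma \ref{l5} and (\ref{flux}). Fix $\gamma$ so that these contributions total at most $\Psi/4$.

Let $f$ be $m$ as a function of the top $(t,y)$. Then $\nabla f=-w/(2q_0)$ and $dx=\phi\,dt\,dy$. The coarea formula gives, for almost every $\lambda$,
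$$
\int_{\{f=\lambda\}}\phi^2\min(1,|\nabla f|)\le C\int_{\{f=\lambda\}}|w|(p_0+q_0)\le Ci(\lambda).
$$
Where $|w|\le p_0/2$, we have $|\nabla f|\le1$, and $B|\omega|\,dx$ is comparable to $B\phi^2|\nabla f|\,dt\,dy$. Elsewhere $\phi^2\le2|w|p_0$. It follows that $\int_\lambda^0\Pi\le C\Psi(\lambda)$.

The chords not yet counted contribute at most $C\int_\lambda^0\Pi_1$, where $\Pi_1(\lambda)$ is the integral of $B\phi^2$ over $\{f=\lambda\}\cap L\cap\{|\nabla f|\le1\}$. By the Cauchy--Schwarz inequality,
$$
\Pi_1^2\le C\,i\,\Theta\,\Pi,\qquad\Theta(\lambda)=\frac1{\Pi(\lambda)}\int_{\{f=\lambda\}\cap L}\frac{B^2\phi^2}{|\nabla f|},
$$
with $\Theta=0$ where $\Pi=0$. Lemma \ref{l6} says that $\Theta$ is integrable. Thus $\Pi_1\le\delta\Pi+C_\delta\Theta i$ for every $\delta>0$. Taking $\delta$ small and adding all contributions, we find an integrable $\Theta_1\ge0$ with
$$
\Psi(\lambda)\le\int_\lambda^0\Theta_1i\le C\int_\lambda^0\Theta_1\Psi .
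$$
By Gronwall's lemma $\Psi=0$. So $\nabla m=0$ on $\{m>\lambda_1\}$. But $m$ takes all negative values near $0$, a contradiction. Theorem \ref{t2} follows. \qed

\section{Proof of Theorem \ref{t3}}

\subsection{}
Let $\Sigma\subset\R^n$ be a closed convex hypersurface with positive principal curvatures $k'$. Regard $f=g(\cdot,0)$ as a function of its shape operator $S$, and define on $\Sigma$
$$
a=\frac{f'(S)}{\partial_ng(k',0)},\qquad\alpha=-a^{-1}\dv a,\qquad DV=\dv V+\alpha(V),
$$
where $\alpha$ is viewed as a one-form and $V$ is a vector field. Then $D(wa\nabla\psi)=w\,a:\nabla^2\psi+a(\nabla w,\nabla\psi)$.

\begin{lem}
For some $\Sigma$ the form $\alpha$ is not exact.
\end{lem}

\pf Suppose it is always exact. A positive factor in $a$ changes $\alpha$ by an exact form, so in this proof we take $a=f'(S)$. Every finite jet with $S>0$ occurs on some $\Sigma$. Adding $(\xi\cdot y)^4$ to a local graph function changes $\nabla^2S$ at the origin by a multiple of $\xi^{\otimes4}$. Since $d\alpha$ stays zero, the linear form $\zeta\mapsto f''(\xi\xi,\xi\zeta)$ is proportional to $a(\xi,\zeta)$; here $\xi\zeta$ is the symmetric product. It follows that $\mu=f''(\xi\xi,\xi\xi)/a(\xi,\xi)^2$ has zero derivative in $\xi$, and
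$$
f''(\xi\xi,\xi\zeta)=\mu(S)\,a(\xi,\xi)\,a(\xi,\zeta).
$$
By the Codazzi equations $\nabla S$ is a sum of tensors $\xi^{\otimes3}$, so $\alpha=-\mu\,df$. Take $\xi$ to be a principal direction $e_i$, and then take a jet with $\nabla S=e_i^{\otimes3}+e_j^{\otimes3}$. As functions of $k'$,
$$
f_{ii}=\mu f_i^2,\qquad\mu_if_j=\mu_jf_i
$$
on the positive cone. If $g$ is analytic, the same holds on all of $\Gamma'$.

So locally $\mu$ is a function of $f$. If $H''=-\mu H'$ and $H'>0$, then $P=H\circ f$ is affine in each variable, hence a polynomial. Such a $P$ is unique up to increasing affine maps. By connectedness one $P$ serves everywhere, and it is symmetric. Thus $P$ is a constant plus a combination of the $\sigma_j$, contrary to the hypothesis. \qed

\subsection{}
Fix such a $\Sigma$. Call a smooth function on $(0,t_1]\times\Sigma$ {\it tame} if each of its derivatives is $O(t^{-N})$ for some $N$, and {\it flat} if each is $O(t^N)$ for all $N$.

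\begin{lem}\label{l8}
For some $t_1<1/2$ there are positive flat functions $\phi,\tau_0$, with tame logarithms, such that
$$
{\cal L}\tau_0:=\phi^{-2}\big[\partial_t(\phi^2\partial_t\tau_0)+D(\phi^2a\nabla\tau_0)\big]\le-c\tau_0 .
$$
\end{lem}

\pf The adjoint $D^*\mu=-d\mu+\mu\alpha$ is injective, because $\alpha$ is not exact. So the self-adjoint elliptic operator $DD^*$ is invertible. With $\ell=2n$, there is therefore a field $V_0$ with $DV_0=4\ell$. Expand $a^{-1}V_0$ in the differentials of the coordinates of $\R^n$, and write each coefficient as a difference of positive functions. This gives
$$
V_0=\sum_{j=1}^\ell w_j\,a\nabla f_j,\qquad w_j>0 .
$$
Extend $w_j,f_j$ periodically in $j$, and let $F_j=f_j+Cj$, with $F_{j+1}-F_j\ge1$.

Put $\theta=1/t$. Let $\chi$ be smooth, equal to $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$, with $\chi'>0$ in between. Let $\rho(\theta,y)>0$ be smooth, $\ell$-periodic in $\theta$, and equal to $1/w_j$ for $|\theta-j|\le\frac14$. For $j\le\theta\le j+1$ and small $\epsilon>0$ define
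$$
\psi=F_j+\chi(\theta-j)(F_{j+1}-F_j)-\int_\theta^\infty\frac{\rho(\theta',y)}{\epsilon\theta'^4}\,d\theta',\qquad V=\frac{a\nabla\psi}{\epsilon\theta^4\psi_\theta}.
$$
The last denominator is $\rho+\epsilon\theta^4\chi'(\theta-j)(F_{j+1}-F_j)$. Hence, for $\theta\ge\theta_0(\epsilon)$, $V$ is bounded in $C^2(\Sigma)$ independently of $\epsilon$. As $j\to\infty$ with $\theta-j$ fixed, $V-w_ja\nabla f_j\to0$ in $C^2(\Sigma)$ if $|\theta-j|\le\frac14$, and $V\to0$ if $\frac14<\theta-j<\frac34$. So the mean $\overline{DV}$ of $DV$ over $[\theta,\theta+\ell]$ tends to $2$ uniformly.

The function $b=\int_0^\ell(1-r/\ell)\,DV(\theta+r,\cdot)\,dr$ is bounded in $C^1(\Sigma)$, and $b_\theta=\overline{DV}-DV$. Put $E=e^{-\epsilon\theta}(1+\epsilon b)$ and $w=E/(\theta^2\psi_\theta)$. For $\epsilon$ small and then $\theta$ large,
\begin{align*}
\partial_t(w\psi_t)+D(wa\nabla\psi)&=\theta^2\big[E_\theta+\epsilon D(EV)\big]\\
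&=\epsilon\theta^2e^{-\epsilon\theta}\big[\overline{DV}-1+O(\epsilon)\big]\ge cw .
\end{align*}
The functions $\psi$ and $\log w$ are tame, and $\psi$ is comparable to $\theta$. Choose $\epsilon'>0$ with $\epsilon'\psi\le\epsilon\theta/2$, and set $\tau_0=e^{-\epsilon'\psi}$, $\phi^2=w/\tau_0$. Both $\tau_0$ and $\phi$ are flat, and $\phi^2d\tau_0=-\epsilon'w\,d\psi$. The lemma follows. \qed

\subsection{}
Write $\Sigma=\{\varrho=0\}$ with $\nabla^2\varrho>0$ on the enclosed body. Let $M_0=\{\varrho(x)+h(|t|)=0\}$, where $h$ is smooth, $h=0$ on $[0,1]$, and $h''>0$ beyond. It is convex with at least $n-1$ positive curvatures, so $k(M_0)\subset\Gamma$. For $0\le s\le s_2$, with $s_2$ slightly larger than $1$, its part at height $-s$ is an inner normal graph $v_0(s,y)$ over $\Sigma$.

Extend $\phi$ to a positive smooth function for all $s>0$. Let $\zeta(s)$ be a cutoff equal to $1$ near $[0,1]$ and to $0$ near $s_2$. For small $\delta>0$, form the lower half of $M$ from that of $M_0$ by replacing $v_0$ with
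$$
v=v_0+\delta\zeta(s)\int_0^s\phi .
$$
Let $H$ be smooth, concave and nondecreasing, equal to the identity near $0$, and constant on the values which $\tau_0$ takes for $t_1/2\le t\le t_1$. Put $\tau=\delta H(\tau_0)$. For $0<t\le t_1$ the upper half of $M$ is the graph of
$$
u(t,y)=v(t+\tau(t,y),y).
$$
Since $\tau$ is constant near $t_1$, we can continue it by a translate of the reflected lower half.

By flatness $M$ is smooth, and it tends to $M_0$ in $C^\infty$ as $\delta\to0$. For small $\delta$ we have $T=\Sigma\times\{0\}$, so Condition S holds. The midpoint height $-\tau/2$ is not constant, so $M$ is not symmetric.

It remains to check the Main Assumption for $t\le t_1$. With all derivatives now taken on $\R\times\Sigma$,
$$
\nabla u-\nabla v=v_s\nabla\tau,\qquad\nabla^2u-\nabla^2v=v_s\nabla^2\tau+2\nabla v_s\,\nabla\tau+v_{ss}\nabla\tau\,\nabla\tau .
$$
The linearization of $K$ at the cylinder is $\partial_ng\,(\partial_t^2+a:\nabla_y^2)$ plus a term of order zero. Since $u=v$ at corresponding points, the mean value theorem gives $K(X)-K(Y)=v_s\,\partial_ng\,{\cal L}'\tau$. Here ${\cal L}'$ is a linear operator with no term of order zero. Its coefficients differ from those of $\cal L$ by $O(\delta t^N)$ for every $N$, because $u,v,\tau$ are flat and of size $\delta$, and $\log\phi$ is tame. As $\log\tau_0$ is tame, Lemma \ref{l8} gives ${\cal L}'\tau_0\le0$ for small $\delta$. Then ${\cal L}'\tau\le0$, since $H'\ge0\ge H''$. \qed

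\section{A variation of the Hopf Lemma}

\noindent{\bf Proof of Theorem \ref{t4}.}\ Let $W=u-v\ge0$ and $\phi=v_t$. For $s$ as in the theorem,
\begin{equation}\label{W}
W(t,y)=\int_t^s\phi,\qquad a:\Big(\nabla^2W-\int_t^s\nabla^2\phi\Big)\le C\Big|\nabla W-\int_t^s\nabla\phi\Big| .
\end{equation}

{\it Step 1. $W$ vanishes to infinite order at $0$.} Suppose not. For $\gamma\ge1$ give $t^iy^\alpha$ the weight $i+\gamma|\alpha|$. Let $o_\gamma(f)$ be the least weight in the Taylor series of $f$, and $f_\gamma$ the sum of the terms of that weight. The function
$$
d(\gamma)=o_\gamma(W)-o_\gamma(\phi)
$$
is continuous and piecewise affine, with left derivative $\deg_yW_\gamma-\deg_y\phi_\gamma$. By hypothesis $d(k+1)>1$.

Suppose $d(\gamma)>1$. Then $\phi_\gamma=(u_t)_\gamma$, so $\phi_\gamma$ and $W_\gamma$ are nonnegative, for $t\ge0$ in the case of the half ball. If $\phi_\gamma(t,y)>0$, then at the point $(rt,r^\gamma y)$ the interval of integration in (\ref{W}) has length $r^{d(\gamma)}(W_\gamma/\phi_\gamma+o(1))=o(r)$. Divide the inequality by $r^{o_\gamma(W)-2\gamma}$ and let $r\to0$. Using density of such points, we find
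\begin{equation}\label{blow}
\phi_\gamma{\cal L}W_\gamma-W_\gamma{\cal L}\phi_\gamma\le0 .
\end{equation}
Here ${\cal L}=a(0):\nabla^2$ if $\gamma=1$, and $\cal L$ is its purely $y$ part if $\gamma>1$.

Let $\gamma>1$ and $n\ge2$. Fix a generic $t>0$, make $\cal L$ the Laplacian by a linear change of $y$, and integrate (\ref{blow}) over a large ball. By Green's formula, the leading term is $\deg_yW_\gamma-\deg_y\phi_\gamma$ times a positive quantity. So the left derivative of $d$ is nonpositive wherever $d>1$. For $n=1$, $d$ is constant. In either case $d(1)>1$.

For $\gamma=1$, make $\cal L$ the Laplacian and integrate (\ref{blow}) over the unit ball or half ball. In the second case $W=0$ and $\phi=-W_t/2$ on $t=0$, so $W_1=\phi_1=0$ there, and the flat boundary contributes nothing. By homogeneity we obtain $d(1)\int\phi_1W_1\le0$, the integral being over the sphere or hemisphere. This is a contradiction.

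{\it Step 2.} Shrink $D$ so that $\partial_t^ku\ne0$ on it. Let $W$ vanish to infinite order at $x_0$, an interior point or the origin. We claim that every open cone with vertex $x_0$, pointing into $D$, contains a smaller open cone on which $W=0$ near $x_0$.

At $x_0$, $\phi$ and $u_t\ge0$ have the same nonzero Taylor series. Let $j$ be its order, and choose in the cone a unit vector $\xi$ on which its leading part is positive. In a narrow cone about $\xi$, with $r=|x-x_0|$ small, we have $\phi\ge cr^j$, $|\nabla\phi|+|\nabla^2\phi|\le Cr^{j-2}$, and $s-t\le Cr^{-j}W=o(r)$. So (\ref{W}) gives
$$
a:\nabla^2W\le C|\nabla W|+Cr^{-2}W .
$$
By the strong maximum principle, $W\equiv0$ or $W>0$ there. In the second case fix a small $\delta$, let $r_i=(1-\delta/2)^ir_0$, and let $\mu_i$ be the minimum of $W$ on the ball with center $x_0+r_i\xi$ and radius $\delta r_i$. Hopf's barrier, on the concentric annulus with radii $\delta r_i$ and $3\delta r_i$, gives $\mu_{i+1}\ge c\mu_i$. By scaling, $c$ is independent of $i$. Then $\mu_i\ge cr_i^N$ for some $N$, contrary to infinite order vanishing. The claim is proved.

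{\it Step 3.} The interior points of $D$ where $W$ vanishes to infinite order form a relatively closed set. It is nonempty by Steps 1 and 2. If it were not the whole interior, some ball in its complement would touch it at an interior point. Step 2, for a cone pointing into that ball, rules this out. \qed

\section{Appendix}

\begin{lem}\label{a1}
Let $k\ge1$ and $c\le|f^{(k)}|\le C$ on an interval $I'$. For every interval $I\subset I'$,
$$
|I|^k+|I|\sup_I|f'|\le C'\sup_I|f|,\qquad\sup_{I'}|f|\le C'\Big(\frac{|I'|}{|I|}\Big)^k\sup_I|f| ,
$$
with $C'$ depending only on $k,c,C$.
\end{lem}

\pf A $k$-th finite difference bounds $|I|^k$. The rest follows from Taylor's formula of degree $k-1$ at a point of $I$, and the equivalence of norms on polynomials of that degree. \qed

The complexity of a semialgebraic set refers to the number and degrees of the polynomials describing it. We use the following consequence of Kurdyka's decomposition into L-regular cells \cite{Ku}, in its version with parameters \cite{KP}. Up to a null set, a bounded open semialgebraic set in $\R^n$, $n\ge2$, is a disjoint union of at most $C$ sets, each of which in suitable orthonormal coordinates is a band
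$$
\{x'\in S',\ f_1(x')<x_n<f_2(x')\}.
$$
Here $S'$ is open, $f_1,f_2$ are $C^1$ with $|\nabla f_i|\le C$, and all three are semialgebraic of complexity at most $C$. The constant depends only on $n$ and the complexity of the set.

\begin{lem}\label{a2}
Let $S\subset\R^n$ be an open semialgebraic set of diameter at most $1$, and $0<\varrho\le1/2$. There are at most $C|\log\varrho|^n$ open sets $D\subset S$, covering $S$ up to volume $C\varrho|\log\varrho|^n$, such that
$$
\min(|D\cap E|,|D\setminus E|)\le C\,{\cal H}^{n-1}(D\cap\partial E)
$$
for every $E$ with smooth boundary in $D$. The constant depends only on $n$ and the complexity of $S$.
\end{lem}

\pf It suffices to obtain the Poincar\'e inequality $\inf_{b\in\R}\int_D|f-b|\le C\int_D|\nabla f|$. For $n=1$ take the components of $S$. For $n\ge2$ consider one band. The part where $f_2-f_1\le\varrho$ has volume at most $C\varrho$. Cover the rest of $S'$ by $C|\log\varrho|$ sets $\{h<f_2-f_1<4h\}$, and apply the induction hypothesis to each. For a resulting set $D'$, let $D$ be the part of the band over it. The Poincar\'e inequality passes from $D'$ to $D'\times(0,1)$. It then passes to $D$, because the map $(x',\theta)\mapsto(x',f_1+\theta(f_2-f_1))$ has bounded differential and Jacobian between $h$ and $4h$. \qed

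\begin{thebibliography}{99}
\bibitem{A} A.D. Alexandrov, Uniqueness theorems for surfaces in the large. V, Vestnik Leningrad Univ. 13 (1958), no. 19, 5--8.
\bibitem{Ba} J.M. Ball, Differentiability properties of symmetric and isotropic functions, Duke Math. J. 51 (1984), 699--728.
\bibitem{Gh} M. Ghomi, Mean curvatures and symmetry of convex hypersurfaces, arXiv:2608.28410.
\bibitem{Ku} K. Kurdyka, On a subanalytic stratification satisfying a Whitney property with exponent 1, Lecture Notes in Math. 1524, Springer, 1992, 316--322.
\bibitem{KP} K. Kurdyka and A. Parusi\'nski, Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture, Adv. Stud. Pure Math. 43 (2006), 137--177.
\bibitem{L1} Y.Y. Li, Group invariant convex hypersurfaces with prescribed Gauss--Kronecker curvature, Contemp. Math. 205 (1997), 203--218.
\bibitem{L2} Y.Y. Li, Symmetry of hypersurfaces and the Hopf Lemma, Math. Eng. 5 (2023); arXiv:2205.04629.
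\bibitem{LN1} Y.Y. Li and L. Nirenberg, A geometric problem and the Hopf Lemma. I, J. Eur. Math. Soc. 8 (2006), 317--339.
\bibitem{LN2} Y.Y. Li and L. Nirenberg, A geometric problem and the Hopf Lemma. II, Chinese Ann. Math. Ser. B 27 (2006), 193--218.
\bibitem{LYY} Y.Y. Li, X. Yan and Y. Yao, Symmetry of hypersurfaces with ordered mean curvature in one direction, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1910.04348.
\bibitem{Re} R.C. Reilly, Variational properties of functions of the mean curvatures for hypersurfaces in space forms, J. Differential Geom. 8 (1973), 465--477.
\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa (4) 3 (1976), 697--718.
\bibitem{Yo} Y. Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987), 285--300.
\end{thebibliography}

\end{document}
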